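\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cluster Expansions without Supersymmetry\\ for Random Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fresta proved by supersymmetric cluster expansions that the disorder-averaged Green's function of a lattice random Schr\"odinger operator decays exponentially, up to and beyond the real axis. We give a short proof of his strong-disorder theorem under the same hypotheses, with constants that no longer depend on the energy. The proof moves the potential into the complex plane and then uses only the fundamental theorem of calculus and Cauchy's inequality. Weak-disorder estimates follow by inverting the potential.
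\end{abstract}

\section{Introduction}

The subject of this note is the operator
\[
H_\omega=H+\gamma V_\omega\qquad\text{on }\ell^2(\Z^D)\otimes\C^m .
\]
Here $H$ is bounded, Hermitian and translation invariant, $\gamma>0$, and $V_\omega$ multiplies by i.i.d.\ real variables $\omega_x$ with density $\nu$.

In \cite{Fresta}, the averaged Green's function of $H_\omega$ is written as an integral over commuting and anticommuting fields. That integral is controlled by Grassmann norms, the supersymmetric localization formula and the Battle--Brydges--Federbush formula, and at weak disorder also by a super Fourier transform. We show that none of these tools is needed.

Our argument has three parts. First, we switch off hopping terms one at a time, which writes the resolvent as a sum over trees. Second, on the sites of a tree we replace the real potential by a complex one with negative imaginary part. Third, this imaginary part makes the resolvent analytic in the hopping terms, so that Cauchy's inequality gives a small factor for every edge. The argument occupies Sections~\ref{sec:formalism} and~\ref{sec:strong} and uses no result of \cite{Fresta}.
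\medskip

We now fix the notation. For finite $\Lambda\subset\Z^D$ let $H_\Lambda$ and $H_{\omega,\Lambda}$ be the restrictions to $\Lambda$. For $\im z>0$ put
\[
\G_\Lambda(x,y;z)=\E\,(H_{\omega,\Lambda}-z)^{-1}_{xy},\qquad
\rho_{\eps,\Lambda}(E)=\frac{1}{\pi m}\im\Tr\G_\Lambda(0,0;E+i\eps).
\]
Below the real axis, $\G_\Lambda$ always means the analytic continuation from above. Statements about the continuation from below follow by taking adjoints. The local density of states is $\rho=\lim_{\eps\downarrow0}\lim_{\Lambda\nearrow\Z^D}\rho_{\eps,\Lambda}$. Matrix entries are $m\times m$ blocks, and $\|\cdot\|$ is the operator norm.

Fix $\beta\ge0$, let $\hat\nu(t)=\E e^{-it\omega_0}$, and set
\[
b=\beta/\gamma,\qquad f_\beta(t)=e^{bt}\hat\nu(t),\qquad F_k(\phi)=f_\beta^{(k)}(|\phi|^2)\quad(\phi\in\C^m).
\]
Let $d\phi$ be Lebesgue measure divided by $\pi$ in each complex coordinate. The hypotheses are those of \cite{Fresta}.
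\begin{description}
\item[(H1)] The density $\nu$ is even and $\E|\omega_0|^{m+1}<\infty$.
\item[(H2-I)] There are $K>0$, $M\ge1$ and $p$ such that, for every $n\ge0$ and every monomial $P$ of degree $n$ in the variables $\phi_\sigma,\bar\phi_\sigma$,
\[
\sum_{k=0}^m\binom mk\int|PF_k|\,d\phi\le KM^n(n!)^p .
\]
\item[(H2-II)] The same bound holds for monomials $P$ in $\partial/\partial\phi_\sigma,\partial/\partial\bar\phi_\sigma$.
\end{description}
The last two are the conditions IMB and IDB of \cite{Fresta} with the Grassmann norm written out: the superfunction considered there has $\binom mk$ coefficients equal to $\pm F_k$. We always assume (H1). Increasing $p$ weakens (H2), so we take $p\ge1$, and we write
\[
q=2p-1\ge p .
\]

\subsection{Results}

The main result is Theorem~\ref{thm:strong}, together with Corollary~\ref{cor:strong}.
\medskip

\noindent\textbf{Theorem.} \textit{Assume (H2-I), let $H_{xy}$ decay exponentially at rate $\alpha$, and let $\theta\in[0,1)$. For $\gamma\ge C$:
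\begin{itemize}
\item[\textbf{(i)}] $\|\G_\Lambda(x,y;z)\|\le(C/\gamma)^{2-\delta_{xy}}e^{-\theta\alpha|x-y|}$ for all $\Lambda$ and all $\im z\ge-\beta$;
\item[\textbf{(ii)}] if $\beta>0$, then $\rho$ is analytic in the strip $|\im z|<\beta$.
\end{itemize}}
This contains Theorem~3.2 and Corollary~3.4 of \cite{Fresta}, where $C$ grows with $|\re z|$ and $\im z\le1-\beta$ is required.

Earlier work falls into two groups. Supersymmetry is used in \cite{BCKP} for the density of states and in \cite{SW} for decay near Cauchy disorder. It is also used in the recent paper \cite{DFS}, which obtains energy-uniform diagonal bounds for finite-range hopping and correlated disorder.

Among the works without supersymmetry, the closest are \cite{CFS,BH,KKN}. They average the Neumann series, and they need a density that is analytic near the energies considered. In (i) the density need not be analytic, and when it is, the bound holds up to the edge of the strip. A polymer expansion of the mean resolvent at weak disorder appears in \cite{Poirot}. Fractional moments give smoothness of $\rho$ in \cite{DKM}.

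Our ingredients are classical. Trading a random potential for a complex one goes back to Lloyd \cite{Lloyd}. We do it with Perron's formula, in the spirit of almost analytic extensions \cite{HS}. Decoupling combined with Cauchy estimates is standard in constructive field theory \cite{GJS}, and collecting terms along one spanning tree is due to Penrose \cite{Penrose}.
\medskip

Section~\ref{sec:weak} treats the companion results at weak disorder. There $E$ lies at distance at least $\delta$ from the unperturbed spectrum.
\medskip

\noindent\textbf{Theorem.} \textit{Assume (H2-II) and the free resolvent bound \eqref{eq:free}. For $\delta\ge C\gamma$:
\begin{itemize}
\item[\textbf{(iii)}] $\|\G_\Lambda(x,y;E+i\eps)\|\le C\gamma^{-\delta_{xy}}e^{-\theta\sqrt\delta|x-y|}$ for all $\eps\ge0$;
\item[\textbf{(iv)}] if also $\delta\ge C\gamma\delta^{-D(p-1)}$, this bound persists down to $\im z=-\beta$, and for $\beta>0$ the function $\rho$ is analytic at such energies;
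\item[\textbf{(v)}] if $\nu$ has all moments, then $\rho_{0,\Lambda}(E)\le C\gamma^{-1}e^{-(\delta/C\gamma)^{1/q}}$.
\end{itemize}}
The extra condition in (iv) matters only for $p>1$ and small $\delta$. It is absent from the statement in \cite{Fresta}, although the proof there needs a stronger one, and we do not remove it. See Remark~\ref{rem:compare}, which also discusses (v). Inverting the potential to exchange weak and strong disorder is a known device \cite{Wang,ES}. For (iii) we combine it with the self-avoiding walk expansion \cite{Feenberg,AW}, and (v) uses Wegner's spectral averaging \cite{Wegner}.
\medskip

Section~\ref{sec:formalism} contains three elementary propositions, from which Section~\ref{sec:strong} derives (i) and (ii). Section~\ref{sec:weak} proves (iii)--(v), using a one-site computation given in the appendix.

\section{Resolvent formalism}\label{sec:formalism}

In this section and the next, $C$ denotes constants that depend only on $K,M,p$.

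\subsection{Admissible measures}

\begin{definition}
Let $\mu$ be a finite complex measure on a half-plane $\im\zeta\le b_0$, with $b_0\ge0$. Its transform is $f(t)=\int e^{-it\zeta}\,d\mu(\zeta)$, $t\ge0$. We call $\mu$ admissible if $f$ is $C^1$, $f(0)=1$, $f(\infty)=0$ and
\begin{equation}\label{eq:adm}
\int_0^\infty t^{n/2}|f'(t)|\,dt\le KM^n(n!)^p\qquad(n\ge0).
\end{equation}
\end{definition}

For $\im z>b_0$ and $n\ge1$, Fubini's theorem gives
\begin{equation}\label{eq:moments}
\int\frac{d\mu(\zeta)}{(\zeta-z)^n}=\frac{i^n}{(n-1)!}\int_0^\infty t^{n-1}e^{itz}f(t)\,dt .
\end{equation}
We construct a measure on the open lower half-plane that has the same moments. Put
\[
c=\tfrac16M^{-1/p},\qquad \tau=1+t^{1/(2p)},\qquad \eta=c\,\tau^{-q}.
\]
Then $\eta\le1$ and $t\eta\le c\tau$. By H\"older's inequality and \eqref{eq:adm}, $\int t^{k/(2p)}|f'|\le KM^{k/p}k!$. Summing the exponential series gives
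\begin{equation}\label{eq:expmoment}
\int_0^\infty e^{3c\tau}|f'(t)|\,dt\le4K .
\end{equation}
Define a complex measure $\Pi$, of infinite total variation, by
\[
\int g\,d\Pi=-\int_0^\infty dt\,f'(t)\int_{\R-i\eta(t)}\frac{d\zeta}{2\pi i}\,\frac{e^{it\zeta}}{\zeta}\,g(\zeta).
\]
Under $\Pi$ we regard $\eta=-\im\zeta$ and $\tau=(c/\eta)^{1/q}$ as functions of $\zeta$.

\subsection{Three propositions}

\begin{proposition}[One site]\label{prop:site}
Let $\mu$ be admissible and $n\ge1$. Then
\begin{align}
\int\frac{\eta^{-n/2}e^{c\tau}}{(1+|\zeta-z|)^{1/2}}\,d|\Pi|&\le C^n\,n^{qn/2}&&(\im z\ge0),\label{eq:sitebound}\\
\int(\zeta-z)^{-n}\,d\Pi&=\int(\zeta-z)^{-n}\,d\mu&&(\im z>b_0).\label{eq:siteid}
\end{align}
\end{proposition}

\begin{proof}
For $\zeta=\xi-i\eta$ we have $|e^{it\zeta}/\zeta|\le e^{c\tau}\eta^{-1}(1+\xi^2)^{-1/2}$. By H\"older's inequality, $\int(1+\xi^2)^{-1/2}(1+|\xi-\re z|)^{-1/2}d\xi$ is bounded uniformly in $z$. So by \eqref{eq:expmoment}, the left side of \eqref{eq:sitebound} is at most
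\[
C\sup_{\tau\ge1}e^{-c\tau}(\tau^q/c)^{1+n/2}\le C^nn^{qn/2}.
\]
For $g=(\zeta-z)^{-1}$, the inner integral in the definition of $\Pi$ equals $(e^{itz}-1)/z$ by residues. Integrating by parts in $t$ gives $i\int_0^\infty e^{itz}f\,dt$, which is \eqref{eq:moments} for $n=1$. Differentiating in $z$ gives the other cases.
\end{proof}

Now let $h$ be a Hermitian matrix on $\ell^2(\Lambda)\otimes\C^m$, and let $a$ be multiplication by numbers $a_v$ with $\im a_v<0$. An \emph{edge} is any pair $e=\{u,v\}$ of distinct sites, and $\|h_e\|=\|h_{uv}\|$. To give $e$ the \emph{weight} $s_e$ means to multiply both $h_{uv}$ and $h_{vu}$ by $s_e$. Real weights keep $h$ Hermitian, so they keep $a+h$ invertible. For a tree $T$ we write $Y$ for its vertex set and $N$ for its number of edges. The case $N=0$ is allowed.

\begin{proposition}[Tree expansion]\label{prop:tree}
For $x,y\in\Lambda$,
\[
(a+h)^{-1}_{xy}=\sum_TW_T(a),\qquad
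W_T(a)=\int_{[0,1]^T}ds\,\Big(\prod_{e\in T}\frac{\partial}{\partial s_e}\Big)\big(a+h^T(s)\big)^{-1}_{xy}.
\]
The sum runs over a family of distinct trees containing $x$ and $y$. The matrix $h^T(s)$ is the restriction of $h$ to $Y$, with weight $s_e$ on each $e\in T$ and a weight $0$ or $1$ on each other edge. The family and these weights do not depend on $a$.
\end{proposition}

\begin{proof}
Order the edges, and start from the tree $\{x\}$ with all weights equal to $1$. Take the first edge $e$ of weight $1$ that joins the current tree to its complement. Apply
\[
g(s_e=1)=g(s_e=0)+\int_0^1\partial_{s_e}g\,ds_e .
\]
In the first term, keep the tree and leave $e$ with weight $0$. In the second, add $e$ to the tree. Repeat this in every term until no such edge remains.

In a final term, $Y$ is decoupled from its complement. The term therefore vanishes unless $y\in Y$, and in that case it has the stated form. Two final terms have different trees, because the edge at which they branched belongs to exactly one of them.
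\end{proof}

\begin{proposition}[One tree]\label{prop:cauchy}
Suppose that $\sum_v\|h_{uv}\|\le1$ for all $u$, and that $\im a_v\le-\eta_v<0$. For $v\in Y$ put
\[
R_v=\sum_{u\in Y}\frac{\|h_{vu}\|}{\eta_u},\qquad w_v=\eta_v+(|a_v|-R_v)_+,\qquad n_v=\deg_Tv+\delta_{vx}+\delta_{vy}.
\]
Then
\[
\|W_T(a)\|\le6^{N+1}\prod_{e\in T}\|h_e\|\prod_{v\in Y}(n_v/w_v)^{n_v/2}.
\]
\end{proposition}

The simpler choice $w_v=\eta_v$ would already give a small factor for each edge. The second term in $w_v$ supplies the decay at infinity that is needed to integrate against $\Pi$.

\begin{proof}
Fix $s\in[0,1]^T$. Let $(a+h^T(s))\psi=\varphi$ and $S=\sum_v|\psi_v||\varphi_v|$. The imaginary part of $\langle\psi,\varphi\rangle$ gives $\sum_v\eta_v|\psi_v|^2\le S$. Multiply row $v$ of the equation by $|\psi_v|$ and use $|\psi_u||\psi_v|\le|\psi_v|^2/\eta_u+\eta_u|\psi_u|^2$. This gives
\[
(|a_v|-R_v)_+|\psi_v|^2\le|\psi_v||\varphi_v|+\sum_u\|h_{vu}\|\,\eta_u|\psi_u|^2 ,
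\]
and the right sides sum to at most $2S$. Hence $\|w^{1/2}\psi\|^2\le3S\le3\|w^{1/2}\psi\|\,\|w^{-1/2}\varphi\|$, that is,
\[
\|w^{1/2}(a+h^T(s))^{-1}w^{1/2}\|\le3 .
\]
We may assume that $h_e\ne0$ for all $e\in T$, since otherwise $W_T=0$. For each $e=\{u,v\}\in T$, move $s_e$ in the complex plane by at most
\[
r_e=\frac1{6\|h_e\|}\sqrt{\frac{w_uw_v}{n_un_v}} .
\]
This changes $w^{-1/2}h^Tw^{-1/2}$ only on the edges of $T$, by blocks of norm at most $\frac16(n_un_v)^{-1/2}$. Since $n_v\ge\deg_Tv$, the Cauchy--Schwarz inequality bounds the norm of the change by $\frac16$. So on this polydisc $(a+h^T)^{-1}_{xy}$ is analytic, with norm at most $6(w_xw_y)^{-1/2}$. Cauchy's inequality bounds the mixed derivative by $6(w_xw_y)^{-1/2}\prod_er_e^{-1}$, which proves the claim.
\end{proof}

\section{Cluster expansion at strong disorder}\label{sec:strong}

\begin{theorem}\label{thm:strong}
Assume (H2-I) and $\|H_{xy}\|\le\mathcal Ce^{-\alpha|x-y|}$, and let $\theta\in[0,1)$. There is a constant $C_*$, depending only on $K,M,p,\theta,\mathcal C,\alpha,D$, such that the following holds for $\gamma\ge C_*$ and every finite $\Lambda$. The function $\G_\Lambda(x,y;\cdot)$ extends analytically to $\im z>-\beta$ and continuously to $\im z\ge-\beta$, and there
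\[
\|\G_\Lambda(x,y;z)\|\le(C_*/\gamma)^{2-\delta_{xy}}\,e^{-\theta\alpha|x-y|}.
\]
\end{theorem}

\begin{corollary}\label{cor:strong}
If moreover $\beta>0$, then $\rho$ extends analytically to $|\im z|<\beta$.
\end{corollary}

\begin{proof}
The functions $\Tr\G_\Lambda(0,0;z)$ are analytic and uniformly bounded on $\im z>-\beta$. For $\im z>0$ they converge as $\Lambda\nearrow\Z^D$, by strong resolvent convergence. By Vitali's theorem they converge on $\im z>-\beta$ to an analytic function $g$. The required extension is $\big(g(z)-\overline{g(\bar z)}\big)/(2\pi im)$.
\end{proof}

The theorem is a special case of the following estimate, which we use again in Section~\ref{sec:weak}.

\begin{proposition}\label{prop:main}
Let $\mu$ be admissible, let $h$ be Hermitian, and let $\kappa\ge0$ and $\lambda>0$ satisfy
\[
\sum_v\big(e^{\kappa|u-v|}\|h_{uv}\|\big)^{1/q}\le\lambda^{1/q}\qquad(u\in\Lambda).
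\]
There is $\lambda_0=\lambda_0(K,M,p)>0$ such that, for $\lambda\le\lambda_0$, the function
\[
\mathcal G_{xy}(z)=\int(\zeta+h-z)^{-1}_{xy}\prod_{v\in\Lambda}d\mu(\zeta_v),\qquad\im z>b_0,
\]
extends analytically to $\im z>0$ and continuously to $\im z\ge0$. The extension satisfies
\[
\|\mathcal G_{xx}(z)\|\le C,\qquad\sum_{y\ne x}e^{\kappa|x-y|}\|\mathcal G_{xy}(z)\|\le C\lambda .
\]
\end{proposition}

\begin{proof}
Take $\lambda_0\le1$. Since $q\ge1$, we have $\sum_v\|h_{uv}\|\le\lambda\le1$.
\smallskip

\emph{Step 1: moving the potential.} Apply Proposition~\ref{prop:tree} with $a=\zeta-z$. The variables outside $Y$ integrate to $f(0)=1$. We claim that, for $\im z>b_0+1$, the remaining ones may be integrated against $\Pi$ instead of $\mu$:
\begin{equation}\label{eq:rep}
\mathcal G_{xy}(z)=\sum_T\int W_T(\zeta-z)\prod_{v\in Y}d\Pi(\zeta_v).
\end{equation}
To see this, expand $(a+h^T(s))^{-1}_{xy}$ in its Neumann series, which is a sum over walks. The derivatives remove every walk that misses an edge of $T$. So $W_T$ is a series in the monomials $\prod_{v\in Y}(\zeta_v-z)^{-k_v}$ with all $k_v\ge1$. It is also a signed sum of resolvents over the corners of $[0,1]^T$, so the coefficients of each total degree have norms summing to at most $2^N$. As $|\zeta-z|^{-1}$ is integrable for both $|\mu|$ and $|\Pi|$, we may integrate term by term. Then \eqref{eq:siteid} gives \eqref{eq:rep}.
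\smallskip

\emph{Step 2: estimating one term.} Let $\im z\ge0$, and apply Proposition~\ref{prop:cauchy} with $\eta_v=-\im\zeta_v\le1$. We have $w_v\ge\eta_v$ and
\[
1+|a_v|\le1+w_v+R_v\le(2+R_v)\,w_v/\eta_v .
\]
Since $n_v\ge1$, it follows that
\[
w_v^{-n_v/2}\le\eta_v^{-n_v/2}(1+|\zeta_v-z|)^{-1/2}(2+R_v)^{1/2}.
\]
To handle the last factor, note that $(2+R)^{1/2}\le2\exp(qR^{1/q})$. By subadditivity of $R\mapsto R^{1/q}$,
\[
q\sum_{v\in Y}R_v^{1/q}\le q\,(\lambda/c)^{1/q}\sum_{u\in Y}\tau_u\le c\sum_{u\in Y}\tau_u
\]
when $\lambda_0$ is small. Thus $\prod_v(2+R_v)^{1/2}\le\prod_v2e^{c\tau_v}$, and our bound on $W_T$ factorizes over the sites. Using \eqref{eq:sitebound}, $\sum_vn_v=2N+2$ and $(1+q)/2=p$, we get
\begin{equation}\label{eq:oneterm}
I_T:=\int\|W_T(\zeta-z)\|\prod_{v\in Y}d|\Pi|(\zeta_v)\le C^{N+1}\prod_{e\in T}\|h_e\|\prod_{v\in Y}n_v^{pn_v}.
\end{equation}
Up to a constant, the majorant can be chosen locally independent of $z$. Hence the finite sum \eqref{eq:rep} provides the analytic and continuous extension.
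\smallskip

\emph{Step 3: summing over trees.} Root $T$ at $x$, and let $j_v$ be the number of children of $v$. Since $n_v\le j_v+2$ and $p\le q$, we have $\prod_vn_v^{pn_v}\le C^{N+1}\prod_v(j_v!)^q$. Put $J_{uv}=(e^{\kappa|u-v|}\|h_{uv}\|/\lambda)^{1/q}$, so that $\sum_vJ_{uv}\le1$. Because $T$ connects $x$ to $y$, \eqref{eq:oneterm} gives
\[
e^{\kappa|x-y|}I_T\le C^{N+1}\lambda^NA_T^q,\qquad A_T=\prod_{v\in Y}j_v!\prod_{e\in T}J_e .
\]
The factor $\prod_vj_v!$ counts the ways of ordering the children of every vertex. Each such ordering makes $T$ a labelled plane tree. There are at most $4^N$ unlabelled rooted plane trees with $N$ edges. For each of them, summing $\prod_eJ_e$ over the labels, from the leaves towards $x$, gives at most $1$. So $\sum_TA_T\le4^N$ at fixed $N$, and therefore $\sum_TA_T^q\le4^{qN}$.

Each tree allows at most $N+1$ choices of $y$. Hence the trees with $N$ edges contribute at most $(N+1)C^{N+1}(4^q\lambda)^N$ to $\sum_ye^{\kappa|x-y|}\|\mathcal G_{xy}\|$. For small $\lambda_0$ the series converges. If $y\ne x$, it starts at $N=1$.
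\end{proof}

\subsection*{Proof of Theorem \ref{thm:strong}}

Let $\mu$ be the law of $\omega_0+ib$. Its transform is $f_\beta$. In the variables $t_\sigma=|\phi_\sigma|^2$, the measure $d\phi$ becomes $\prod_\sigma dt_\sigma$. So the case $n=0$ of (H2) shows that $t^{m-1}f_\beta^{(k)}$ is integrable for $k\le m$. Hence $f_\beta^{(k)}(\infty)=0$ for $k<m$, and repeated integration gives
\begin{equation}\label{eq:reduce}
f_\beta^{(j)}(|\phi_1|^2)=(-1)^{m-1}\int F_{j+m-1}(\phi)\,d\phi_2\cdots d\phi_m\qquad(j=0,1).
\end{equation}
With $j=1$ and $P=\phi_1^n$, hypothesis (H2-I) now yields \eqref{eq:adm}. Thus $\mu$ is admissible.

Apply Proposition~\ref{prop:main} with
\[
h=H_\Lambda/\gamma,\qquad\kappa=\theta\alpha,\qquad
\lambda=\frac{\mathcal C}{\gamma}\Big(\sum_{v\in\Z^D}e^{-(1-\theta)\alpha|v|/q}\Big)^q .
\]
For large $\gamma$ we have $\lambda\le\lambda_0$. Since $\G_\Lambda(x,y;\gamma z-i\beta)=\gamma^{-1}\mathcal G_{xy}(z)$, the theorem follows.\qed

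\section{Cluster expansion at weak disorder}\label{sec:weak}

In this section we assume (H2-II) and write $\Gamma^z=(H_\Lambda-z)^{-1}$. We fix $\theta\in[0,1)$, $E\in\R$ and $0<\delta\le\operatorname{dist}(E,\sigma(H_\Lambda))$, and suppose that
\begin{equation}\label{eq:free}
\|\Gamma^{E+i\eps}_{xy}\|\le\mathcal Ce^{-\sqrt\delta|x-y|}\min\{1,|x-y|^{2-D}\}\qquad(\eps\ge0).
\end{equation}
The minimum is read as $1$ when $x=y$. This is the covariance hypothesis of \cite{Fresta}, applied to the finite-volume resolvent, which is the one that enters the dual representation there. Constants may now depend also on $\theta,\mathcal C,D$. Values at $\eps=0$ are limits as $\eps\downarrow0$.

\begin{theorem}\label{thm:weak}
The function $\G_\Lambda$ extends analytically to $\im z>-\beta$. There is a constant $C_*\ge1$ such that
\[
\|\G_\Lambda(x,y;z)\|\le C_*\min\{1,\delta^{-1}\}\,e^{-\theta\sqrt\delta|x-y|}
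\]
for all $\eps\ge0$ in each of the following cases:
\begin{itemize}
\item[(a)] $z=E+i\eps$ and $\delta\ge C_*\gamma$;
\item[(b)] $z=E-i\beta+i\eps$ and $\delta\ge C_*\gamma(1+\delta^{-D(p-1)})$.
\end{itemize}
\end{theorem}

Since $\delta\ge\gamma$, the prefactor is at most $C_*\gamma^{-\delta_{xy}}$. The proof of Corollary~\ref{cor:strong} also gives the following.

\begin{corollary}
Let $\beta>0$, and let $I\subset\R$ be open. Suppose that the hypotheses of case (b) hold for every $E\in I$ along a sequence $\Lambda\nearrow\Z^D$. Then $\rho$ extends analytically to $I+i(-\beta,\beta)$.
\end{corollary}

\begin{theorem}\label{thm:lifshitz}
If $\nu$ has all moments and $\delta\ge C_*\gamma$, then
\[
\rho_{0,\Lambda}(E)\le C\gamma^{-1}e^{-(\delta/C\gamma)^{1/q}} .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~4.2 of \cite{Fresta} is stated under the condition $\delta\ge C_{K,M,p,\theta}\gamma$. The constant defined at the end of its proof contains the tree-stripping constant $C_{p+1,\theta}$ for the decay rate $\sqrt\delta$. That constant is of order $\delta^{-D(p+1)}$ as $\delta\to0$, so case (b) covers the range obtained there. We get a constant independent of $\delta$ when $\im z\ge0$, and also when $p=1$, which includes Gaussian disorder. For $\im z<0$ and $p>1$ we do not prove such uniformity.

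Theorem~4.5 of \cite{Fresta} is stated for all $\eps\ge0$ and without our moment assumption. Both restrictions are necessary. At fixed $\eps>0$, $\rho_{\eps,\Lambda}(E)$ has a positive limit as $\gamma\to0$. For $m=1$, the law with $\hat\nu(t)=(1+|t|)e^{-|t|}$ satisfies (H1) and (H2-II). It has power-law tails, which $\rho_{0,\{0\}}$ inherits.
\end{remark}

The dual representation of \cite{Fresta} is replaced by the following identity, for $\Gamma=\Gamma^z$ and invertible diagonal $\zeta$:
\begin{equation}\label{eq:dual}
(H_\Lambda-z-\gamma\zeta^{-1})^{-1}=\Gamma+\gamma\,\Gamma(\zeta-\gamma\Gamma)^{-1}\Gamma .
\end{equation}
To check it, write $\Gamma^{-1}-\gamma\zeta^{-1}=\zeta^{-1}(\zeta-\gamma\Gamma)\Gamma^{-1}$ and invert. The matrix $\zeta-\gamma\Gamma$ is a strong-disorder operator with hopping $-\gamma\Gamma$. The next lemma, proved in the appendix, describes its potential.

\begin{lemma}\label{lem:dual}
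\begin{itemize}
\item[(1)] There is $\nu_b\in L^1(\R)$ whose transform is $f_\beta$.
\item[(2)] For $0<r\le b$, the image $\mu_r$ of $\nu_b\,d\omega$ under $\omega\mapsto-1/(\omega-ir)$ is admissible with $b_0=0$, the same $p$, and constants depending only on $K,M,p$.
\item[(3)] The density $\tilde\nu$ of $-1/\omega_0$ is smooth, and $\|\tilde\nu^{(k)}\|_1+\|\tilde\nu^{(k)}\|_\infty\le C^{k+1}(k!)^{2p}$.
\end{itemize}
\end{lemma}

Above the real axis the disorder is a probability measure, and trees can be replaced by walks.

\begin{proposition}\label{prop:walk}
Let $\zeta_v$ be i.i.d.\ real variables with a density $\tilde\nu$ such that $A=\sum_{k\le2}\|\tilde\nu^{(k)}\|_1<\infty$. Let $h$ be a matrix with $(h-h^*)/2i$ negative definite. Then
\[
\|\E(\zeta+h)^{-1}_{xy}\|\le\sum_{n\ge0}\ \sum_{v_0,\dots,v_n}A^{n+1}\prod_{j=1}^n\|h_{v_{j-1}v_j}\|,
\]
where the sites $v_0=x,\dots,v_n=y$ are distinct.
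\end{proposition}

\begin{proof}
Let $g^X$ be the inverse of $\zeta+h$ restricted to $X$. For $x\ne y$, block inversion gives $g^X_{xy}=-\sum_{u\ne x}g^X_{xx}h_{xu}g^{X\setminus\{x\}}_{uy}$. By iteration, $g^\Lambda_{xy}$ is the sum over the stated walks of
\[
(-1)^ng^{X_0}_{v_0v_0}h_{v_0v_1}g^{X_1}_{v_1v_1}\cdots h_{v_{n-1}v_n}g^{X_n}_{v_nv_n},\qquad X_j=\Lambda\setminus\{v_0,\dots,v_{j-1}\}.
\]
In each variable, this product is analytic and bounded on a half-plane that contains $\R$ in its interior and extends downwards. When all $\im\zeta_u\le0$, the imaginary part of the quadratic form gives $\|g^X_{vv}\|\le1/|\im\zeta_v|$.

For such a function $g$ of one variable, Taylor's formula and integration by parts give
\[
\int g\,\tilde\nu=\int g(\xi-i)(\tilde\nu-i\tilde\nu')(\xi)\,d\xi-\int_0^1\!\!\int\eta\,g(\xi-i\eta)\,\tilde\nu''(\xi)\,d\xi\,d\eta .
\]
Apply this to $\zeta_{v_0},\dots,\zeta_{v_n}$ only. Each of these variables contributes at most $A$, and the others are integrated against a probability measure.
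\end{proof}

\subsection*{Proof of Theorem \ref{thm:weak}}

Put $\kappa=\theta\sqrt\delta$. Use $\|\Gamma_{uu}\|\le1/\delta$ on the diagonal, and sum \eqref{eq:free} over spheres. For $\ell\in\{1,q\}$ and $\eps\ge0$ this gives
\begin{equation}\label{eq:sums}
\Big(\sum_v\big(e^{\kappa|u-v|}\|\Gamma^{E+i\eps}_{uv}\|\big)^{1/\ell}\Big)^\ell\le C\delta^{-1}\big(1+\delta^{-D(\ell-1)/2}\big).
\end{equation}
In both cases we shall write
\begin{equation}\label{eq:goal}
\G_\Lambda=\Gamma+\gamma\,\Gamma\mathcal G\Gamma\qquad\text{with}\qquad\sup_u\sum_ve^{\kappa|u-v|}\|\mathcal G_{uv}\|\le C .
\end{equation}
This suffices, because \eqref{eq:free} and \eqref{eq:sums} with $\ell=1$ then give
\[
e^{\kappa|x-y|}\|\G_\Lambda(x,y;z)\|\le(1+C\gamma/\delta)\sup_ve^{\kappa|v-y|}\|\Gamma_{vy}\|\le C\min\{1,\delta^{-1}\}.
\]

\emph{Case (a).} Let $\eps>0$, $\Gamma=\Gamma^{E+i\eps}$ and $\zeta_v=-1/\omega_v$. Averaging \eqref{eq:dual} gives the identity in \eqref{eq:goal} with $\mathcal G=\E(\zeta-\gamma\Gamma)^{-1}$. Proposition~\ref{prop:walk} applies to $h=-\gamma\Gamma$, with $A\le C$ by Lemma~\ref{lem:dual}. It bounds the weighted sum in \eqref{eq:goal} by $A\sum_n(AC\gamma/\delta)^n\le2A$. The limit $\eps\downarrow0$ exists by dominated convergence in the proof of that proposition, since the limiting matrices are invertible almost everywhere.
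\smallskip

\emph{Case (b).} The measure $\nu_b\,d\omega$ and the law of $\omega_0+ib$ have the same transform, and so the same moments \eqref{eq:moments}. The Neumann series therefore gives, for large $\im z$,
\[
\G_\Lambda(x,y;z-i\beta)=\int(H_\Lambda+\gamma\omega-z)^{-1}_{xy}\prod_v\nu_b(\omega_v)\,d\omega_v .
\]
The right side is analytic for $\im z>0$, which gives the continuation.

The range $\eps\ge\beta$ is covered by (a), so let $0<\eps<\beta$. Put $r=\eps/\gamma$, $\zeta_v=-1/(\omega_v-ir)$ and $\Gamma=\Gamma^E$. Then \eqref{eq:dual} gives the identity in \eqref{eq:goal} with $\mathcal G=\int(\zeta-\gamma\Gamma)^{-1}\prod_vd\mu_r(\zeta_v)$. This integrand is bounded, because the left side of \eqref{eq:dual} has norm at most $1/\eps$. So $\mathcal G$ is the boundary value at $z=0$ of the function in Proposition~\ref{prop:main}, for $\mu=\mu_r$ and the Hermitian matrix $h=-\gamma\Gamma$. By \eqref{eq:sums} with $\ell=q$ we may take
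\[
\lambda=C\gamma\delta^{-1}(1+\delta^{-D(p-1)})\le\lambda_0 ,
\]
and \eqref{eq:goal} follows. The limit $\eps\downarrow0$ exists by dominated convergence in \eqref{eq:rep}, using \eqref{eq:hankel} and \eqref{eq:pointwise} below.\qed

\subsection*{Proof of Theorem \ref{thm:lifshitz}}

Since all moments of $\nu$ are finite, the smooth function $\tilde\nu$ vanishes to infinite order at $0$. By Taylor's formula and Lemma~\ref{lem:dual}, $\tilde\nu(\xi)\le C^{k+1}(k!)^q|\xi|^k$. As $\nu(\omega)=\omega^{-2}\tilde\nu(-1/\omega)$, we obtain
\begin{equation}\label{eq:tails}
\sup_\omega\omega^{2k}\nu(\omega)+\E\,\omega_0^{2k}\le C^k((2k)!)^q\qquad(k\ge1).
\end{equation}
Let $G=(H_{\omega,\Lambda}-E-i\eps)^{-1}$, and let $1_v$ be the projection onto the site $v$. Then $\im\Tr G_{vv}=\eps\|1_vG\|_{\mathrm{HS}}^2$. Iterating the resolvent identity gives
\[
G=B+(-\gamma\Gamma^{E+i\eps}V_\omega)^nG ,
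\]
where $B$ is a polynomial in $\omega$ whose coefficients stay bounded as $\eps\downarrow0$. Thus $\eps\,\E\|B\|_{\mathrm{HS}}^2\to0$. Minkowski's inequality and \eqref{eq:sums} give
\[
\pi m\,\rho_{0,\Lambda}(E)\le(C\gamma/\delta)^{2n}\sup_{\eps>0}\ \max_{v_1,\dots,v_n}\E\big[\omega_{v_1}^2\cdots\omega_{v_n}^2\im\Tr G_{v_nv_n}\big].
\]
By block inversion, $G_{vv}=(\gamma\omega_v-\Sigma)^{-1}$, where $\Sigma$ is independent of $\omega_v$ and has its eigenvalues in the upper half-plane. Hence $\int\im\Tr G_{vv}\,d\omega_v=\pi m/\gamma$. Integrate over $\omega_{v_n}$ first and use \eqref{eq:tails} at every site that occurs. This gives
\[
\rho_{0,\Lambda}(E)\le\gamma^{-1}(C\gamma/\delta)^{2n}(2n)^{2nq}\qquad(n\ge1).
\]
To conclude, take $2n$ to be the largest even integer not exceeding $(\delta/eC\gamma)^{1/q}$.\qed

\appendix
\section{Disorder distribution}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
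For $\phi,\xi\in\C$ put $F(\phi)=f_\beta(|\phi|^2)$ and $\hat F(\xi)=\int e^{-2i\re(\bar\xi\phi)}F(\phi)\,d\phi$. Identity \eqref{eq:reduce} used only the case $n=0$ of (H2), so it holds here. It shows that $f_\beta,f_\beta'\in L^1(0,\infty)$. It also shows that $\pm\hat F$ is the Fourier transform of $F_{m-1}$ restricted to the first axis. Hence (H2-II) gives
\begin{equation}\label{eq:Fhat}
|\xi|^n|\hat F(\xi)|\le KM^n(n!)^p .
\end{equation}

(1) By Fourier inversion, $\partial\bar\partial F=(tf_\beta')'|_{t=|\phi|^2}$ is bounded by $C$. So $|f_\beta'|\le C$, and in particular $b=f_\beta'(0)\le C$. The functions $f_\beta$ and $f_\beta'$ are bounded and integrable, so $f_\beta(|t|)$ lies in the Sobolev space $H^1(\R)$. By Cauchy--Schwarz and Plancherel, every $g\in H^1(\R)$ is the Fourier transform of a function whose $L^1$ norm is at most $C\|g\|_{H^1}$. This gives $\nu_b$.

(2) For any $r>0$, the transform of $\mu_r$ is $g_r(u)=\int e^{-u/(r+i\omega)}\nu_b(\omega)\,d\omega$. Clearly $g_r(0)=1$ and $g_r(\infty)=0$. For $\re\ell>0$, the Fourier transform of $e^{-\ell|\phi|^2}$ is $\ell^{-1}e^{-|\xi|^2/\ell}$. Take $\ell=r+i\omega$ and integrate against $\nu_b$. This gives
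\begin{equation}\label{eq:hankel}
-g_r'(|\xi|^2)=\big(e^{-r|\cdot|^2}F\big)^\wedge(\xi)=\int_\C\hat F(\xi-\sqrt r\,\chi)\,e^{-|\chi|^2}d\chi .
\end{equation}
Since $b\le C$, it follows from \eqref{eq:Fhat} that
\begin{equation}\label{eq:pointwise}
\sup_{0<r\le b+1}u^{n/2}|g_r'(u)|\le C^{n+1}(n!)^p .
\end{equation}
Using this for $n$ and $n+4$ gives \eqref{eq:adm} with new values of $K$ and $M$.

(3) Since $\hat\nu(t)=e^{-bt}f_\beta(t)$, the computation \eqref{eq:hankel} with $\nu$ in place of $\nu_b$ shows that $\E e^{-u/(r+i\omega_0)}=g_{b+r}(u)$. Let $r\downarrow0$. Then the characteristic function $g(u)=\E e^{iu/\omega_0}$ of $\tilde\nu$ also obeys \eqref{eq:pointwise}. It is even and vanishes at infinity. So the $L^1$ and $H^1$ norms of $u^kg(u)$ are at most $C^{k+1}(k!)^{2p}$. These norms control $\|\tilde\nu^{(k)}\|_\infty$ and $\|\tilde\nu^{(k)}\|_1$, respectively.
\end{proof}

\end{document}
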